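\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The disk minimizes infinitely many eigenvalue sums]{The disk minimizes infinitely many sums of Dirichlet eigenvalues at fixed perimeter or diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen and Siudeja conjectured that, among plane domains of given diameter, the disk minimizes the sum of the first $n$ Dirichlet eigenvalues. We prove this for infinitely many $n$, and in the larger class of domains of given perimeter. More precisely, we show that the disk is the unique maximizer of the Riesz mean $\sum_p(\lambda-\lambda_p(\Omega))_+$ at fixed perimeter for every $\lambda$ outside a set of density zero. For arbitrary $n$ we obtain the conjectured inequality up to a relative error $O(n^{-1}\log^4n)$.
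\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a nonempty bounded open set and let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the eigenvalues of the problem
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda u&\quad\text{in }\Omega\\[2pt]
u&=&0&\quad\text{on }\partial\Omega.
\end{array}
\right.
\end{equation}
We consider their sums and their Riesz means,
\[
S_n(\Omega)\coloneqq\sum_{p=1}^n\lambda_p(\Omega),\qquad R_\lambda(\Omega)\coloneqq\sum_{p\ge1}\big(\lambda-\lambda_p(\Omega)\big)_+ .
\]
These are related by
\begin{equation}\label{eq:legendre}
n\lambda-S_n(\Omega)\le R_\lambda(\Omega),\quad\text{with equality if }\lambda_n(\Omega)\le\lambda\le\lambda_{n+1}(\Omega).
\end{equation}

We denote by $\D$ the unit disk and by $\mathcal C$ the class of nonempty bounded open sets whose convex hull has perimeter at most $2\pi$. This class contains all connected Lipschitz domains of perimeter at most $2\pi$. By Cauchy's formula, it also contains all open sets of diameter at most $2$.

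By the Faber--Krahn and isoperimetric inequalities, $\D$ minimizes $S_1$ in $\mathcal C$, and it is natural to ask what happens for longer sums. Laugesen and Siudeja \cite{LS} proved that the equilateral triangle minimizes every $S_n$ among triangles of given diameter. They conjectured that the disk does the same among all domains.

For large $n$, the results available so far are asymptotic. At fixed perimeter, the minimizers of $\lambda_n$ converge to a disk by a theorem of Bucur and Freitas \cite{BF} (see also \cite{vdB}), and the same holds for sums, as shown by Freitas \cite{Fr}. For convex sets of fixed volume, convergence of the optimizers of sums and Riesz means is due to Larson \cite{La} and to Frank and Larson; see \cite{FL}.

Convergence does not decide whether the disk is ever an exact minimizer, and the known results on this point are mostly negative. The disk minimizes $\lambda_n$ for only finitely many $n$, both at fixed area \cite{Be} and at fixed diameter \cite{BHL}. For sums at fixed area, Baur \cite{Ba} recently showed that the disk is a saddle point for infinitely many $n$, refuting a claim made in \cite{Al}. Whether it is even a local minimizer for infinitely many $n$ is left open there.

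Our main result is that in $\mathcal C$ the disk is the exact global optimizer at almost all energies.

\begin{theorem}\label{thm:riesz}
There exist constants $c,C>0$ and a set $\mathcal B\subset(0,\infty)$, with
\[
|\mathcal B\cap(0,\Lambda)|\le C\Lambda^{1-c}\quad\text{for all }\Lambda\ge1,
\]
such that for every $\lambda\in(0,\infty)\setminus\mathcal B$ we have
\[
R_\lambda(\Omega)\le R_\lambda(\D)\quad\text{for all }\Omega\in\mathcal C .
\]
Equality holds only if $\Omega$ is a unit disk, up to a set of zero capacity.
\end{theorem}

To state the consequence for sums, let $\mathcal N$ be the set of those $n$ for which $S_n(\Omega)\ge S_n(\D)$ for all $\Omega\in\mathcal C$, with the same equality case. Recall that $\lambda_N(\D)\sim4N$.

\begin{cor}\label{cor:sums}
We have
\begin{equation}\label{eq:gaps}
\sum_{n\le N,\ n\notin\mathcal N}\big(\lambda_{n+1}(\D)-\lambda_n(\D)\big)\le CN^{1-c},
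\end{equation}
and there is $c'>0$ such that $\mathcal N$ has at least $c'N^{2/3}$ elements in $[1,N]$ for all large $N$. In particular, for infinitely many $n$ the disk is the unique minimizer of $S_n$ at fixed perimeter and at fixed diameter.
\end{cor}

To our knowledge, no infinite family of such indices was known for either constraint. For the remaining indices we have the following estimate, to be compared with $S_n(\D)\sim2n^2$. The error is of lower order than the second Weyl term, which has size $n^{3/2}$.

\begin{theorem}\label{thm:all}
There exists $C>0$ such that
\[
S_n(\Omega)\ge S_n(\D)-Cn\log^4n\quad\text{for all }n\ge2\text{ and all }\Omega\in\mathcal C .
\]
\end{theorem}

\begin{remark}
The set $\mathcal B$ cannot be taken bounded. Let $\lambda=\lambda_n(\D)=\lambda_{n+1}(\D)$ be a double eigenvalue, with angular momentum $l\ge1$. The deformation $r=1+t\cos2l\theta$ splits it linearly in $t$ and lowers $S_n$ by $\lambda|t|+O(t^2)$; see \cite{Ba,WK}. The perimeter changes only by $O(t^2)$. Hence $n\notin\mathcal N$, and $\mathcal B$ contains a neighborhood of $\lambda$.
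\end{remark}

\begin{remark}
We do not decide the conjecture of Laugesen and Siudeja for every $n$. Estimate \eqref{eq:gaps} says that $\mathcal N$ has full density when each index is weighted by the spectral gap that follows it. To deduce that $\mathcal N$ has positive natural density, one would need information on small gaps between zeros of Bessel functions which we do not have.
\end{remark}

We now describe the proof. We transplant an optimal domain to $\D$ by a conformal map, as is classical for eigenvalue sums \cite{LM,PS}, and write the optimality condition in Fourier modes. Suppose that the energy density of the eigenfunctions below $\lambda$ were constant. Then the linearized condition would act on the $j$-th mode as multiplication by $1-\frac2{j+1}$. This factor vanishes for the mode $j=1$, which only moves the center of the map, and it is at least $\frac13$ for $j\ge2$. The local Weyl law then shows that the optimal domain is within $\lambda^{-1/2}\log^2\lambda$ of the disk.

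A deformation of this size can still move an eigenvalue past about $\sqrt\lambda$ others, so ordinary perturbation theory does not apply. We use instead an exact formula for the change of the energy density, which is a discrete double operator integral in the sense of Birman and Solomyak \cite{BS}. We combine it with averaging along the Schr\"odinger flow of the disk, in the spirit of Weinstein \cite{We}.

The remaining sections follow these steps. Section \ref{sec:optimal} contains the optimality condition and the proof of Theorem \ref{thm:all}. Section \ref{sec:disk} concerns the disk alone: there we prove the averaging estimates and define $\mathcal B$. Theorem \ref{thm:riesz} and Corollary \ref{cor:sums} are proved in Section \ref{sec:exact}. Throughout, $C$ denotes an absolute constant which may change from line to line.

\section{Optimal domains for the Riesz mean}\label{sec:optimal}

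In this section we show that, for every large $\lambda$, the maximizers of $R_\lambda$ in $\mathcal C$ are close to the disk. We use two known estimates, valid for every bounded open set $\Omega\subset\R^2$. The first is Berezin's inequality \cite{Ber},
\begin{equation}\label{eq:berezin}
R_\lambda(\Omega)\le\frac{|\Omega|}{8\pi}\lambda^2 .
\end{equation}
The second is the local Weyl law. If $(u_p)$ is an orthonormal basis of eigenfunctions of \eqref{eq:pde}, then for all $t>0$ and $x\in\Omega$
\begin{equation}\label{eq:weyl}
\Big|\sum_{\lambda_p(\Omega)<t}|u_p(x)|^2-\frac t{4\pi}\Big|\le C\min\Big\{t,\frac{\sqrt t}{\dist(x,\partial\Omega)}\Big\},
\end{equation}
with $C$ independent of $\Omega$. For $\dist(x,\partial\Omega)\ge t^{-1/2}$ this is proved in \cite[Section 3]{Sa}. The bound $Ct$ holds everywhere, because the Dirichlet heat kernel at time $1/t$ is dominated by the free one.

\subsection{Conformal parametrization}

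Let $\lambda>\lambda_1(\D)$. Passing to the convex hull does not decrease $R_\lambda$, and by \eqref{eq:berezin} the area stays bounded from below along a maximizing sequence. By Blaschke's selection theorem and the continuity of the eigenvalues on convex bodies, $R_\lambda$ has a convex maximizer in $\mathcal C$. By scaling, every convex maximizer has perimeter $2\pi$.

From now on $\Omega_\lambda$ is any convex maximizer and $\lambda$ is large. All estimates, including those written as $o(1)$ for $\lambda\to\infty$, are uniform in the choice of $\Omega_\lambda$.

Let $f:\D\to\Omega_\lambda$ be a conformal map for which $f'(0)>0$ is as large as possible. Then $(1-|z|^2)|f'(z)|$ is maximal at $z=0$, and hence $f''(0)=0$. We denote by $\langle\cdot,\cdot\rangle_\T$ and $\|\cdot\|_\T$ the inner product and the norm of the Hardy space, in which the powers $z^j$ are orthonormal. We write
\[
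F\coloneqq\big(f'/f'(0)\big)^{1/2}=1+G,\qquad G(z)=\sum_{j\ge2}g_jz^j,\qquad\varepsilon\coloneqq\|G\|_\T .
\]
Since the perimeter is $\int_0^{2\pi}|f'(e^{i\theta})|\,d\theta=2\pi$, we have
\[
f'=\frac{F^2}{\|F\|_\T^2}=\frac{F^2}{1+\varepsilon^2}.
\]
Thus $\Omega_\lambda$ is a unit disk if $\varepsilon=0$. We put $r=|z|$, and we note that the mean of $|G|^2$ over each circle $\{|z|=r\}$ is at most $\varepsilon^2$.

\begin{lemma}\label{lem:conformal}
We have $\varepsilon=o(1)$, $|\Omega_\lambda|=\pi+o(1)$, and
\[
\tfrac12\le|F|\le C(1-r)^{-1/10}\quad\text{in }\D .
\]
\end{lemma}

\begin{proof}
By Weyl's law, $R_\lambda(\D)=(1+o(1))\lambda^2/8$. So \eqref{eq:berezin} and the isoperimetric inequality give $|\Omega_\lambda|\to\pi$. By Bonnesen's inequality the inradius of $\Omega_\lambda$ tends to $1$. The maximal conformal radius $f'(0)=(1+\varepsilon^2)^{-1}$ is at least the inradius, so $\varepsilon\to0$.

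Since $f$ is convex, $1+zf''/f'$ has positive real part \cite[Chapter 2]{Du}. By Herglotz's theorem there is a probability measure $\nu$ on the circle such that
\[
\log F(z)=-\int\log(1-ze^{-i\theta})\,d\nu(\theta).
\]
This gives $|F|\ge\frac12$. As $F\to1$ locally uniformly, the Fourier coefficients of $\nu$ of nonzero index tend to zero, so $\nu$ tends weakly to the uniform measure. Hence, for large $\lambda$, every arc of length $\frac1{10}$ has $\nu$-measure at most $\frac1{10}$. Splitting the integral into such an arc centered at $z/|z|$ and its complement, we get the upper bound.
\end{proof}

\subsection{The optimality condition}

Let $\mu_p=\lambda_p(\Omega_\lambda)$, let $u_p$ be corresponding real orthonormal eigenfunctions, and set
\[
v_p\coloneqq u_p\circ f,\qquad w\coloneqq|f'|^2,\qquad W\coloneqq w-1 .
\]
Then $v_p\in H_0^1(\D)$, $-\Delta v_p=\mu_pwv_p$, and $(v_p)$ is an orthonormal basis of $L^2(\D,w\,dx)$. We define
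\[
E\coloneqq\sum_{\mu_p<\lambda}\mu_pv_p^2,\qquad\rho\coloneqq\frac{E}{\|F\|_\T^2\int_\D Ew},\qquad b(r)\coloneqq\min\Big\{1,\frac1{\sqrt\lambda\,(1-r)}\Big\}.
\]
By Koebe's theorem and Lemma \ref{lem:conformal}, $\dist(f(z),\partial\Omega_\lambda)\ge(1-r)/C$. So \eqref{eq:weyl} and an integration by parts in $t$ give
\begin{equation}\label{eq:density}
\sum_{\mu_p<\lambda}v_p^2\le C\lambda,\qquad\Big|E-\frac{\lambda^2}{8\pi}\Big|\le C\lambda^2b .
\end{equation}
Since $w\le C(1-r)^{-2/5}$ and $\int_\D w\to\pi$, it follows that $\int_\D Ew=(1+o(1))\lambda^2/8$. Therefore
\begin{equation}\label{eq:rho}
\rho=\rho_0+\rho_1,\quad\text{where }\rho_0=\frac1\pi+o(1)\text{ is a constant and }|\rho_1|\le Cb .
\end{equation}

\begin{prop}\label{prop:EL}
For every $j\ge1$, with $g_1=0$, we have
\begin{equation}\label{eq:EL}
g_j=\int_\D\rho\,F^2\overline F\,\overline z^{\,j}.
\end{equation}
\end{prop}

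\begin{proof}
Let $\psi$ be a polynomial in $z$. For small real $t$ let $F_t=F+t\psi$, and let $f_t$ be a primitive of $F_t^2/\|F_t\|_\T^2$. Since $|F|\ge\frac12$, the derivative of $f_t\circ f^{-1}$ is $1+O(t)$ uniformly on the convex set $\Omega_\lambda$, so this map is bi-Lipschitz. Hence $f_t(\D)$ is bounded by a Jordan curve of length $2\pi$, and it belongs to $\mathcal C$.

Let $n$ be the number of $\mu_p<\lambda$, and set
\[
M=\operatorname{diag}(\mu_1,\dots,\mu_n),\qquad B_t=\Big(\int_\D|f_t'|^2v_pv_q\Big)_{p,q\le n}.
\]
We apply the Rayleigh--Ritz principle to the functions $v_p\circ f_t^{-1}$. By the conformal invariance of the Dirichlet integral, $S_n(f_t(\D))\le\Tr(B_t^{-1}M)$. By \eqref{eq:legendre},
\[
n\lambda-\Tr(B_t^{-1}M)\le R_\lambda(f_t(\D))\le R_\lambda(\Omega_\lambda)=n\lambda-\Tr M .
\]
As $B_0$ is the identity, the derivative of $\Tr(B_t^{-1}M)$ vanishes at $t=0$. This means that
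\[
\operatorname{Re}\int_\D Ew\Big(\frac\psi F-\frac{\langle\psi,F\rangle_\T}{\|F\|_\T^2}\Big)=0 .
\]
Replacing $\psi$ by $i\psi$ we may drop the real part, and we obtain $\langle\psi,F\rangle_\T=\int_\D\rho F\overline F^2\psi$. Now take $\psi=z^j$ and conjugate.
\end{proof}

\begin{prop}\label{prop:close}
Let $\eta\coloneqq\lambda^{-1/2}\log^2\lambda$. For all large $\lambda$ we have
\begin{equation}\label{eq:close}
\varepsilon\le\|G\|_\infty\le C\eta,\qquad\|W\|_\infty\le C\eta,
\end{equation}
and
\begin{equation}\label{eq:reduction}
\varepsilon^2\le\frac C{\lambda^2}\Big|\int_\D EG\Big| .
\end{equation}
\end{prop}

\begin{proof}
We write \eqref{eq:EL} as $G=\mathcal T(\rho F^2\overline F)$, where
\[
(\mathcal Tu)(z)\coloneqq\sum_{j\ge1}z^j\int_\D u(\zeta)\overline\zeta^{\,j}=\int_\D u(\zeta)\frac{z\overline\zeta}{1-z\overline\zeta}
\]
and the integrals are taken with respect to area. By the inequalities of H\"older and Bessel,
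\[
\|\mathcal Tu\|_\infty\le C\|u\|_{L^3(\D)},\qquad\|\mathcal Tu\|_\T\le C\|u\|_{L^2(\D)} .
\]
By Lemma \ref{lem:conformal}, $F$ is bounded in $L^9(\D)$, and so $\|G\|_\infty\le C$. Then \eqref{eq:rho} gives
\[
\|\mathcal T(\rho_1F^2\overline F)\|_\infty\le C\int_0^1b(r)\log\frac2{1-r}\,dr\le C\eta .
\]
Moreover $F^2\overline F=1+2G+\overline G+O(|G|^2)$ and $\mathcal T1=\mathcal T\overline G=0$. Hence
\begin{equation}\label{eq:fixed}
G=2\rho_0\mathcal TG+\mathcal T\big(O(|G|^2)\big)+O(\eta)\quad\text{uniformly in }\D .
\end{equation}
The pointwise bound $|G|\le\varepsilon(1-r^2)^{-1/2}$ and the bound on the circular means of $|G|^2$ give $\|G\|_{L^3}\le C\varepsilon$. Thus \eqref{eq:fixed} yields
\[
\|G\|_\infty\le C(\varepsilon+\eta)=o(1).
\]
Next, $\mathcal TG=\sum_{j\ge2}\frac\pi{j+1}g_jz^j$. Taking Hardy norms in \eqref{eq:fixed}, we get $\varepsilon\le(\frac23+o(1))\varepsilon+C\eta$. This proves \eqref{eq:close}, because
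\begin{equation}\label{eq:W}
W=2(G+\overline G)+O(|G|^2+\varepsilon^2).
\end{equation}

Finally, we multiply the conjugate of \eqref{eq:EL} by $g_j$ and sum over $j$:
\[
\varepsilon^2=\int_\D\rho F\overline F^2G=\int_\D\rho G+\int_\D\rho\,\big(G^2+2|G|^2\big)+O(\eta\varepsilon^2).
\]
Here $\int_\D G^2=0$, $\int_\D|G|^2\le\frac\pi3\varepsilon^2$ and $\int_\D b|G|^2\le C\eta\varepsilon^2$. Therefore $(\frac13-o(1))\varepsilon^2\le|\int_\D\rho G|$, which gives \eqref{eq:reduction}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:all}}
With $n$ and $M$ as in the proof of Proposition \ref{prop:EL}, we use $v_1,\dots,v_n$ as trial functions in $\D$. Their Gram matrix in $L^2(\D)$ is $\mathrm{Id}-V$, where $V=(\int_\D Wv_pv_q)_{p,q\le n}$ has norm at most $C\eta$. Since $\Tr M\le C\lambda^2$, we get
\[
S_n(\D)\le\Tr\big((\mathrm{Id}-V)^{-1}M\big)\le S_n(\Omega_\lambda)+\int_\D EW+C\lambda^2\eta^2 .
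\]
As $\int_\D W=|\Omega_\lambda|-\pi\le0$, \eqref{eq:density} and \eqref{eq:close} give $\int_\D EW\le C\lambda^2\eta^2$. By \eqref{eq:legendre},
\[
R_\lambda(\Omega)\le R_\lambda(\Omega_\lambda)\le R_\lambda(\D)+C\lambda\log^4\lambda\quad\text{for all }\Omega\in\mathcal C .
\]
Given any large index $n$, we apply this with $\lambda=\lambda_n(\D)$ and use \eqref{eq:legendre} again. The finitely many remaining indices are covered by increasing $C$. \qed

\section{Averaging in the disk}\label{sec:disk}

In view of \eqref{eq:reduction}, we want to show that $\int_\D EG=o(\lambda^2\varepsilon^2)$ for most $\lambda$. In this section we collect the properties of the disk which are needed for that purpose.

\subsection{Eigenfunctions and matrix elements}

From now on $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\D)$, linear in the first entry, and $\|\cdot\|$ denotes both its norm and the operator norm. Functions are identified with multiplication operators. Let $H$ be the Dirichlet Laplacian on $\D$. It has the orthonormal basis of eigenfunctions
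\[
\phi_a=\frac{J_{l_a}(\kappa_ar)}{\sqrt\pi\,J_{l_a}'(\kappa_a)}e^{il_a\theta},\qquad H\phi_a=\lambda_a\phi_a,\qquad\lambda_a=\kappa_a^2 .
\]
Here $a=(l_a,\kappa_a)$ runs over the pairs in which $l_a\in\Z$ and $\kappa_a$ is a positive zero of the Bessel function $J_{l_a}$. We recall that the positive zeros of $J_l$ exceed $|l|$ and are more than $1$ apart. By \eqref{eq:weyl},
\begin{equation}\label{eq:diskdensity}
\sum_{\kappa_a\le K}|\phi_a|^2\le CK^2 .
\end{equation}

We write $z_1=z$ and $z_{-1}=\overline z$. For $e=\pm1$, the coefficient $\langle z_e\phi_a,\phi_{a'}\rangle$ vanishes unless $l_{a'}=l_a+e$, and in that case
\begin{equation}\label{eq:matrix}
\langle z_e\phi_a,\phi_{a'}\rangle=\frac{4\kappa_a\kappa_{a'}}{(\lambda_{a'}-\lambda_a)^2}=\frac1{(\kappa_{a'}-\kappa_a)^2}-\frac1{(\kappa_{a'}+\kappa_a)^2}.
\end{equation}
Indeed, $\psi=(\partial_x+ie\,\partial_y)\phi_a$ satisfies $-\Delta\psi=\lambda_a\psi$, and it equals $\pi^{-1/2}\kappa_a\exp(il_{a'}\theta)$ on $\partial\D$. Green's formula gives
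\[
(\lambda_{a'}-\lambda_a)\langle z_e\phi_a,\phi_{a'}\rangle=-2\langle\psi,\phi_{a'}\rangle,\qquad(\lambda_{a'}-\lambda_a)\langle\psi,\phi_{a'}\rangle=-2\kappa_a\kappa_{a'} .
\]

Let $K$ be large and set $\sigma\coloneqq K^{-1/40}$. Put $\alpha_a\coloneqq\arccos(l_a/\kappa_a)\in(0,\pi)$. We call $a$ \emph{regular} if
\[
\sigma K\le\kappa_a\le K\quad\text{and}\quad\sin\alpha_a\ge\sigma .
\]
If $\kappa_a\le K$ and $\sin\alpha_a<\sigma$, then $|l_a|<\kappa_a<|l_a|+\sigma^2K$. Together with \eqref{eq:diskdensity}, this shows that
\begin{equation}\label{eq:irregular}
\#\{a:\ \kappa_a\le K,\ a\text{ is not regular}\}\le C\sigma^2K^2 .
\end{equation}
Near a regular index, the zeros are close to a lattice.

\begin{lemma}\label{lem:zeros}
Let $a$ be regular, and for $d,m\in\Z$ set
\[
\omega(d,m)\coloneqq\frac{d\alpha_a+\pi m}{\sin\alpha_a}.
\]
Let $|d|\le2/\sigma$. Then:
\begin{enumerate}
\item[(i)] every zero of $J_{l_a+d}$ within distance $20\sigma^{-2}$ of $\kappa_a$ lies within $K^{-3/4}$ of $\kappa_a+\omega(d,m)$ for some $m$;
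\item[(ii)] if $|m|\le2/\sigma$, exactly one zero of $J_{l_a+d}$ lies within $K^{-3/4}$ of $\kappa_a+\omega(d,m)$.
\end{enumerate}
\end{lemma}

We denote by $a[d,m]$ the index corresponding to the zero in (ii).

\begin{proof}
For $x>|l|$ let $\alpha=\arccos(l/x)$, $s=\sin\alpha$ and $\Theta(l,x)=xs-l\alpha$. We use Debye's approximation
\begin{equation}\label{eq:debye}
J_l(x)=\sqrt{\frac2{\pi xs}}\,\Big(\cos\Big(\Theta(l,x)-\frac\pi4\Big)+O\Big(\frac1{xs^3}\Big)\Big)\quad\text{for }xs^3\ge1,
\end{equation}
which is uniform in $l\in\Z$. It follows from the Liouville--Green theorem \cite[Chapter 6, Theorem 2.2]{Ol}, applied to Bessel's equation in the variable $\log x$. Indeed, the variation of the error-control function on $(x,\infty)$ is at most $C\int_x^\infty y^3(y^2-l^2)^{-5/2}dy\le C/(xs^3)$, and the amplitude and phase are fixed by the behavior of $J_l$ at infinity.

We have $\partial_l\Theta=-\alpha$ and $\partial_x\Theta=s$, and the second derivatives of $\Theta$ are bounded by $1/(xs)$. In the box $|l-l_a|\le2/\sigma$, $|x-\kappa_a|\le20\sigma^{-2}$ we have $x\ge\sigma K/2$ and $s\ge\sigma/2$. We expand $\Theta$ to first order at $(l_a,\kappa_a)$ and use $J_{l_a}(\kappa_a)=0$. Then \eqref{eq:debye} shows that, in this box, $J_{l_a+d}(\kappa_a+y)$ is the product of a continuous nonvanishing function of $y$ and
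\[
\sin(y\sin\alpha_a-d\alpha_a)+O(\sigma^{-6}K^{-1}).
\]
Since $\sigma^{-7}K^{-1}=o(K^{-3/4})$, this gives (i), and by a change of sign also the existence in (ii). Uniqueness follows from the spacing of the zeros.
\end{proof}

\subsection{Commutators and time averages}

For a bounded operator $O$ we set
\[
O(t)\coloneqq e^{itH}Oe^{-itH},\qquad|O|_K\coloneqq\frac1K\Big(\sum_{\kappa_a\le K}\|O\phi_a\|^2\Big)^{1/2}.
\]
The operators $z_e(t)$ are contractions. They preserve the domain of $H$ and change the angular momentum by $e$.

\begin{lemma}\label{lem:words}
Let $U$ be a product of $n$ operators of the form $z_e(t)$, with arbitrary $e=\pm1$ and $t\in\R$ in each factor. Then
\begin{equation}\label{eq:words}
\|(H-\lambda_a)U\phi_a\|\le Cn(\kappa_a+n).
\end{equation}
If $n\le K$, then $|OU|_K\le2|O|_{2K}+Cn\|O\|/K$ for every bounded operator $O$.
\end{lemma}

\begin{proof}
By the product rule,
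\[
\|H^{1/2}z_eu\|\le\|H^{1/2}u\|+C\|u\|,\qquad\|[H,z_e]u\|\le C\|H^{1/2}u\| .
\]
The same bounds hold for $z_e(t)$, and \eqref{eq:words} follows by induction on $n$.

Let $P$ be the orthogonal projection onto the span of the $\phi_a$ with $\kappa_a\le2K$. The Hilbert--Schmidt norm of $OPU$ is at most that of $OP$, so $|OPU|_K\le2|O|_{2K}$. For $\kappa_a\le K$, \eqref{eq:words} gives $\|(1-P)U\phi_a\|\le Cn/K$, and there are at most $CK^2$ such indices.
\end{proof}

The next result says that, on most eigenfunctions, position operators at different times almost commute, and that the time averages of $z^j$ are small.

\begin{prop}\label{prop:averaging}
Let $K$ be large, $\sigma=K^{-1/40}$, $e=\pm1$ and $1\le h,j\le1/\sigma$.
\begin{enumerate}
\item[(i)] If $|t|\le(2K)^{-3/4}$, then $\big|[z_e^h,z(t)^j]\big|_K\le Chj\sigma$.
\item[(ii)] If $\sigma\le\delta\le1$ and $\tau K\ge\delta^{-3}$, then
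\[
\Big|\frac1\tau\int_0^\tau z(t)^j\,dt\Big|_K^2\le C\delta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (i), we first show that
\begin{equation}\label{eq:comm}
\big|[z_e,z(t)]\big|_K\le C\sigma\quad\text{if }|t|\le K^{-3/4}.
\end{equation}
Fix a regular index $a$. Note that $|\omega(e,m)|\ge\max\{1,\pi(|m|-1)\}$. Hence the numbers
\[
c_e(m,t)\coloneqq\omega(e,m)^{-2}\exp\big(2it\kappa_a\omega(e,m)\big)
\]
satisfy $\sum_m|c_e(m,t)|\le C$.

Let $|d|\le1$ and $|m|,|m'|\le1/\sigma$, and put $a'=a[d,m]$ and $a''=a[d+e,m+m']$. By Lemma \ref{lem:zeros} and the linearity of $\omega$,
\[
\kappa_{a''}-\kappa_{a'}=\omega(e,m')+O(K^{-3/4}),\qquad t(\lambda_{a''}-\lambda_{a'})=2t\kappa_a\omega(e,m')+O(K^{-1/2}).
\]
So \eqref{eq:matrix} gives $\langle z_e(t)\phi_{a'},\phi_{a''}\rangle=c_e(m',t)+O(K^{-1/2})$. By Lemma \ref{lem:zeros} again, all other zeros of $J_{l_a+d+e}$ are at distance at least $1/\sigma$ from $\kappa_{a'}$. By \eqref{eq:matrix} they contribute $O(\sigma)$ in norm. Therefore
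\[
z_e(t)\phi_{a[d,m]}=\sum_{|m'|\le1/\sigma}c_e(m',t)\,\phi_{a[d+e,m+m']}+O(\sigma)\quad\text{in }L^2(\D).
\]
Applying this twice, we find that $z_ez(t)\phi_a$ and $z(t)z_e\phi_a$ are both equal to
\[
\sum_{|m|,|m'|\le1/\sigma}c_1(m,t)\,c_e(m',0)\,\phi_{a[1+e,m+m']}+O(\sigma).
\]
Thus $\|[z_e,z(t)]\phi_a\|\le C\sigma$ for regular $a$. For the other indices we use the bound $2$ and \eqref{eq:irregular}. This proves \eqref{eq:comm}.

By the Leibniz rule, $[z_e^h,z(t)^j]$ is a sum of $hj$ terms $U'[z_e,z(t)]U$. Here $U'$ is a contraction and $U$ is a product of at most $h+j$ factors as in Lemma \ref{lem:words}. That lemma and \eqref{eq:comm}, with $2K$ in place of $K$, give (i).

For (ii), denote the time average by $A_j$. Then
\[
|\langle A_j\phi_a,\phi_{a'}\rangle|\le\min\Big\{1,\frac2{\tau|\lambda_{a'}-\lambda_a|}\Big\}\,|\langle z^j\phi_a,\phi_{a'}\rangle|,
\]
and the right-hand side vanishes unless $l_{a'}=l_a+j$. Suppose that $a$ is regular, $\kappa_a\ge\delta K$ and $\dist(j\alpha_a,\pi\Z)\ge2\delta$. By Lemma \ref{lem:zeros}, every $a'$ with $l_{a'}=l_a+j$ satisfies $|\kappa_{a'}-\kappa_a|\ge\delta$. Hence $|\lambda_{a'}-\lambda_a|\ge\delta^2K$, and so $\|A_j\phi_a\|\le2\delta$.

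It remains to show that there are at most $C\delta K^2$ other indices with $\kappa_a\le K$. Those which are not regular, or which have $\kappa_a<\delta K$, are covered by \eqref{eq:irregular} and \eqref{eq:diskdensity}. If $\dist(j\alpha_a,\pi\Z)<2\delta$, then $l_a/\kappa_a$ lies in a fixed union of at most $j+1$ intervals, of total length at most $8\delta$. For $\kappa_a\in[q,q+1)$, with $q$ an integer, this leaves at most $C(\delta q+j)$ values of $l_a$, and each of them gives at most one index. Summing over $q\le K$, we get at most $C(\delta K^2+jK)\le C\delta K^2$ indices.
\end{proof}

\subsection{The exceptional set}

Let $k$ be a large power of $2$. For energies $\lambda\in[k^2,4k^2]$ we fix the parameters
\begin{equation}\label{eq:parameters}
Q\coloneqq\lfloor k^{1/10000}\rfloor,\qquad N_1\coloneqq Q^6,\qquad N_2\coloneqq Q^{104},\qquad\tau\coloneqq Q^{36}/k .
\end{equation}
For $1\le j\le N_1$ we define the contractions
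\[
A_j\coloneqq\frac1\tau\int_0^\tau z(t)^j\,dt,\qquad Y_j\coloneqq-\frac i\tau\int_0^\tau\Big(1-\frac t\tau\Big)z(t)^j\,dt .
\]
They raise the angular momentum by $j$ and preserve the domain of $H$. On that domain $\frac d{dt}z(t)^j=i[H,z(t)^j]$, so an integration by parts gives
\begin{equation}\label{eq:homological}
z^j=A_j+\tau[H,Y_j].
\end{equation}
We collect all the errors that will occur in the numbers
\begin{align*}
y_a&\coloneqq N_1\|r^{N_2}\phi_a\|^2+\sum_{j\le N_1}\|r^{N_2}Y_j\phi_a\|^2+\sum_{e=\pm1}\sum_{h\le N_2}\sum_{j\le N_1}\|[z_e^h,Y_j]\phi_a\|^2,\\
x_a&\coloneqq1+Q^6\|r^{N_1}\phi_a\|^2+Q^6\sum_{j\le N_1}\|A_j\phi_a\|^2+Q^{98}y_a .
\end{align*}
They depend on $k$, but not on $\lambda$ or $\Omega_\lambda$. We say that $\lambda\in[k^2,4k^2]$ is \emph{good} if it is not an eigenvalue of $H$ and
\begin{equation}\label{eq:good}
\sum_{\kappa_a\le k^{9/8}}\frac{x_a}{|\lambda-\lambda_a|}\le Q^2 .
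\end{equation}

\begin{lemma}\label{lem:good}
The set of $\lambda\in[k^2,4k^2]$ which are not good has measure at most $Ck^2/Q$.
\end{lemma}

\begin{proof}
Let $k\le K\le k^{9/8}$. Then $\sigma=K^{-1/40}\le Q^{-250}$ and $\tau\le(2K)^{-3/4}$. By \eqref{eq:diskdensity}, $|r^N|_K^2\le C/N$ for all $K$ and $N$. Lemma \ref{lem:words} and Proposition \ref{prop:averaging}, with $\delta=Q^{-12}$, give for $h\le N_2$ and $j\le N_1$
\[
|r^{N_2}Y_j|_K^2\le C/N_2,\qquad\big|[z_e^h,Y_j]\big|_K\le CN_1N_2Q^{-250},\qquad|A_j|_K^2\le CQ^{-12}.
\]
Since $N_1/N_2=Q^{-98}$ and $N_1^3N_2^3Q^{-500}=Q^{-170}$, we obtain
\begin{equation}\label{eq:xsum}
\sum_{\kappa_a\le K}x_a\le CK^2\quad\text{for }k\le K\le k^{9/8}.
\end{equation}

We remove from $[k^2,4k^2]$ the points within $1/Q$ of an eigenvalue of $H$. They form a set of measure at most $Ck^2/Q$. The integral of $|\lambda-\lambda_a|^{-1}$ over the remaining set is at most $C\log k$ if $\kappa_a\le4k$, and at most $Ck^2/\lambda_a$ otherwise. By \eqref{eq:xsum} and a dyadic summation, the left-hand side of \eqref{eq:good} has integral at most $Ck^2\log k$ over this set. We conclude by Markov's inequality.
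\end{proof}

\section{Exact optimality of the disk}\label{sec:exact}

Throughout this section $k$ is large and $\lambda\in[k^2,4k^2]$ is good. The objects $G$, $W$, $\mu_p$, $v_p$ and $E$ are those associated with $\Omega_\lambda$ in Section \ref{sec:optimal}. By \eqref{eq:close}, $w$ is bounded above and below. Hence $v_p$ belongs to the domain of $H$, and $Hv_p=\mu_pwv_p$.

\subsection{Comparison of the two spectral sums}

Let $G_N\coloneqq\sum_{j\le N}g_jz^j$ and
\[
W_1\coloneqq2\big(G_{N_2}+\overline{G_{N_2}}\big),\qquad W_2\coloneqq W-W_1 .
\]
Suppose that $|u|$ is radial and $\|u\|\le1$, as is the case for $u=\phi_a$ and for $u=Y_j\phi_a$. Integrating first over circles and using \eqref{eq:close} and \eqref{eq:W}, we get
\begin{equation}\label{eq:radial}
\|(G-G_N)u\|\le\varepsilon\|r^Nu\|,\qquad\|Wu\|\le C\varepsilon,\qquad\|W_2u\|\le C\varepsilon\big(\|r^{N_2}u\|+\eta\big).
\end{equation}

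For a bounded operator $O$ and $q\in\{1,2\}$ we define
\[
\mathcal E_q(O)\coloneqq\sum_{\mu_p<\lambda}\mu_p^q\langle Ov_p,v_p\rangle,\qquad\mathcal E_q^0(O)\coloneqq\sum_{\lambda_a<\lambda}\lambda_a^q\langle O\phi_a,\phi_a\rangle,
\]
so that $\int_\D EG=\mathcal E_1(G)$. We also set
\[
\|O\|_\lambda^2\coloneqq\sum_{\kappa_a\le k^{9/8}}\frac{\|O\phi_a\|^2}{|\lambda-\lambda_a|}.
\]
Since $x_a\ge1$, \eqref{eq:good} and \eqref{eq:radial} give
\begin{equation}\label{eq:Wnorm}
\|1\|_\lambda\le Q,\qquad\|W\|_\lambda\le CQ\varepsilon .
\end{equation}
The following estimate requires no information on the position of the $\mu_p$ relative to $\lambda$.

\begin{lemma}\label{lem:response}
For $q\in\{1,2\}$ and every bounded operator $O$,
\[
|\mathcal E_q(O)-\mathcal E_q^0(O)|\le C\lambda^{q+1}\varepsilon\big(Q\|O\|_\lambda+k^{-1/4}\|O\|\big).
\]
If $O$ is multiplication by a function, $\|O\|$ may be replaced by the $L^2(\D)$ norm of that function.
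\end{lemma}

\begin{proof}
The equation $Hv_p=\mu_pwv_p$ shows that
\begin{equation}\label{eq:xi}
\xi_{pa}\coloneqq\frac{\langle v_p,\phi_a\rangle}{\mu_p}=\frac{\langle wv_p,\phi_a\rangle}{\lambda_a},\qquad(\lambda_a-\mu_p)\xi_{pa}=\langle Wv_p,\phi_a\rangle .
\end{equation}
Let $P$ be the orthogonal projection onto the span of the $\phi_a$ with $\kappa_a\le k^{9/8}$. For $\mu_p<\lambda$, \eqref{eq:xi} gives $\|(1-P)v_p\|\le Ck^{-1/4}\|Wv_p\|$. By \eqref{eq:density},
\[
\sum_{\mu_p<\lambda}\|Wv_p\|^2\le C\lambda\varepsilon^2,\qquad\sum_{\mu_p<\lambda}\|O^*v_p\|^2\le C\lambda\|O\|^2,
\]
and for a multiplication operator the second bound holds with the $L^2$ norm. Hence
\[
|\mathcal E_q(O(1-P))|\le C\lambda^{q+1}\varepsilon k^{-1/4}\|O\| .
\]

Let $\gamma(\mu)=\mu^{q+1}$ for $0<\mu<\lambda$ and $\gamma(\mu)=0$ for $\mu\ge\lambda$. In $\mathcal E_q(OP)$ we expand $Pv_p$ in the basis $(\phi_a)$. In $\mathcal E_q^0(O)$ we expand the second entry as $\phi_a=\sum_p\langle\phi_a,wv_p\rangle v_p$. This gives the exact identity
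\[
\mathcal E_q(OP)-\mathcal E_q^0(O)=\sum_{\kappa_a\le k^{9/8}}\sum_{p\ge1}\big(\gamma(\mu_p)-\gamma(\lambda_a)\big)\,\xi_{pa}\,\langle O\phi_a,v_p\rangle .
\]
For every $\mu>0$ we have
\[
|\gamma(\mu)-\gamma(\lambda_a)|\le3\lambda^{q+1}\frac{|\mu-\lambda_a|}{|\lambda-\lambda_a|}.
\]
Indeed, if both $\mu$ and $\lambda_a$ are below $\lambda$, this follows from the mean value theorem. If exactly one of them is, then $|\mu-\lambda_a|\ge|\lambda-\lambda_a|$. If neither is, the left-hand side vanishes.

By Parseval's identity in $L^2(\D,w\,dx)$, we have $\sum_p|\langle u,v_p\rangle|^2=\int_\D|u|^2/w\le C\|u\|^2$. Using \eqref{eq:xi} and the Cauchy--Schwarz inequality, first in $p$ and then in $a$, we obtain
\[
|\mathcal E_q(OP)-\mathcal E_q^0(O)|\le C\lambda^{q+1}\sum_{\kappa_a\le k^{9/8}}\frac{\|W\phi_a\|\,\|O\phi_a\|}{|\lambda-\lambda_a|}\le C\lambda^{q+1}\|W\|_\lambda\|O\|_\lambda .
\]
The claim now follows from \eqref{eq:Wnorm}.
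\end{proof}

\subsection{Cancellation in the energy density}

Applied directly to $O=G$, Lemma \ref{lem:response} only gives $\mathcal E_1(G)=O(Q^2\lambda^2\varepsilon^2)$. To improve on this we set
\[
A\coloneqq\sum_{j\le N_1}g_jA_j,\qquad X\coloneqq\tau\sum_{j\le N_1}g_jY_j .
\]
By \eqref{eq:homological},
\begin{equation}\label{eq:splitting}
G=(G-G_{N_1})+A+[H,X].
\end{equation}

\begin{lemma}\label{lem:norms}
We have $\|A\|\le Q^3\varepsilon$, $\|X\|\le Q^3\tau\varepsilon$, and
\[
\|G-G_{N_1}\|_\lambda+\|A\|_\lambda\le CQ^{-2}\varepsilon,\qquad\|[W,X]\|_\lambda\le CQ^{-48}\tau\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from $\sum_{j\le N_1}|g_j|\le\sqrt{N_1}\,\varepsilon$. By \eqref{eq:radial} and the Cauchy--Schwarz inequality,
\[
\|(G-G_{N_1})\phi_a\|^2+\|A\phi_a\|^2\le Q^{-6}\varepsilon^2x_a .
\]
In the same way,
\[
\|[W_1,X]\phi_a\|\le C\tau\varepsilon^2\sqrt{y_a},\qquad\|W_2X\phi_a\|+\|XW_2\phi_a\|\le C\tau\varepsilon^2\big(\sqrt{y_a}+\sqrt{N_1}\,\eta\big).
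\]
As $\sqrt{N_1}\,\eta\le Q^{-49}$, we get $\|[W,X]\phi_a\|\le CQ^{-49}\tau\varepsilon^2\sqrt{x_a}$. It remains to apply \eqref{eq:good}.
\end{proof}

The next lemma controls the part of $\mathcal E_1(G)$ which is linear in $W$.

\begin{lemma}\label{lem:main}
We have $|\mathcal E_2^0([W,X])|\le CQ^{-1}\lambda^2\varepsilon^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing the cutoff.} Let $L\coloneqq Q^9k$. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and set
\[
\Phi(\mu)\coloneqq\mu^2\chi\big((\lambda-\mu)/L\big),\qquad\mu\ge0 .
\]
By \eqref{eq:Wnorm}, Lemma \ref{lem:norms} and $L\tau=Q^{45}$,
\begin{align*}
\big|\mathcal E_2^0([W,X])-\Tr\big(\Phi(H)[W,X]\big)\big|&\le\lambda^2\sum_{\lambda-L<\lambda_a<\lambda}\|[W,X]\phi_a\|\\
&\le\lambda^2L\,\|1\|_\lambda\|[W,X]\|_\lambda\le CQ^{-2}\lambda^2\varepsilon^2 .
\end{align*}

\emph{Step 2: Taylor expansion.} Since $\Phi(H)$ has finite rank, the cyclicity of the trace gives
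\begin{equation}\label{eq:trace}
\Tr\big(\Phi(H)[W,X]\big)=\Tr\big(W[X,\Phi(H)]\big)=\sum_a\big\langle(\Phi(\lambda_a)-\Phi(H))X\phi_a,W\phi_a\big\rangle .
\end{equation}
Put $d_a=|\lambda-\lambda_a|$. For all $\mu\ge0$ we have
\begin{equation}\label{eq:taylor}
|\Phi(\mu)-\Phi(\lambda_a)-\Phi'(\lambda_a)(\mu-\lambda_a)|\le\frac{C\lambda^2}{(d_a+L)^2}(\mu-\lambda_a)^2 .
\end{equation}
If $d_a\le2L$, this follows from $|\Phi''|\le C\lambda^2/L^2$. Let $d_a>2L$. For $|\mu-\lambda_a|\le d_a/2$, the left-hand side vanishes if $\lambda_a>\lambda$, and it equals $(\mu-\lambda_a)^2$ if $\lambda_a<\lambda$, in which case $d_a\le\lambda$. For $|\mu-\lambda_a|>d_a/2$ it suffices to use $0\le\Phi\le\lambda^2$ and $|\Phi'(\lambda_a)|\le C\lambda^2/d_a$. The last bound holds for every $a$.

By \eqref{eq:splitting}, $(H-\lambda_a)X\phi_a=(G_{N_1}-A)\phi_a$. By \eqref{eq:words} and the orthogonality of different angular momenta,
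\[
\|(H-\lambda_a)^2X\phi_a\|\le C\varepsilon N_1(\kappa_a+N_1).
\]
Hence, by \eqref{eq:taylor} and \eqref{eq:radial}, the sum in \eqref{eq:trace} differs from
\begin{equation}\label{eq:leading}
-\sum_a\Phi'(\lambda_a)\big\langle(G_{N_1}-A)\phi_a,W\phi_a\big\rangle
\end{equation}
by at most
\[
C\lambda^2\varepsilon^2N_1\sum_a\frac{\kappa_a+N_1}{(d_a+L)^2}\le C\lambda^2\varepsilon^2N_1\Big(\frac{kQ^2}L+\frac1k\Big)\le CQ^{-1}\lambda^2\varepsilon^2 .
\]
Here we used \eqref{eq:Wnorm} for $\lambda_a\le2\lambda$, and $\sum_{\lambda_a>2\lambda}\lambda_a^{-3/2}\le C/k$ for the other indices.

\emph{Step 3: the leading term.} The part of \eqref{eq:leading} containing $A$ is bounded by
\[
C\lambda^2\|A\|_\lambda\|W\|_\lambda\le CQ^{-1}\lambda^2\varepsilon^2 .
\]
The other part is $-\int_\D G_{N_1}W\Psi$, where
\[
\Psi\coloneqq\sum_a\Phi'(\lambda_a)|\phi_a|^2=-\int_0^\lambda\Phi''(t)\Big(\sum_{\lambda_a<t}|\phi_a|^2-\frac t{4\pi}\Big)dt .
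\]
The term $t/4\pi$ could be inserted because $\int_0^\lambda t\,\Phi''(t)\,dt=\Phi(0)=0$. Since $\int_0^\lambda|\Phi''|\le C\lambda^2/L$, the local Weyl law \eqref{eq:weyl} in $\D$ gives
\[
|\Psi|\le CQ^{-9}\lambda^2\min\{k,(1-r)^{-1}\}.
\]
The mean of $|G_{N_1}W|$ over each circle $\{|z|=r\}$ is at most $C\varepsilon^2$. Therefore
\[
\Big|\int_\D G_{N_1}W\Psi\Big|\le CQ^{-9}\lambda^2\varepsilon^2\log k\le CQ^{-1}\lambda^2\varepsilon^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:cancel}
If $k$ is large and $\lambda\in[k^2,4k^2]$ is good, then
\[
\Big|\int_\D EG\Big|\le CQ^{-1}\lambda^2\varepsilon^2 .
\]
\end{prop}

\begin{proof}
We apply $\mathcal E_1$ to \eqref{eq:splitting}. The operators $G-G_{N_1}$ and $A$ raise the angular momentum, so $\mathcal E_1^0$ vanishes on both. Since $\|G-G_{N_1}\|_{L^2(\D)}\le C\varepsilon$, Lemmas \ref{lem:response} and \ref{lem:norms} give
\[
|\mathcal E_1(G-G_{N_1})|+|\mathcal E_1(A)|\le C\lambda^2\varepsilon^2\big(Q^{-1}+Q^3k^{-1/4}\big)\le CQ^{-1}\lambda^2\varepsilon^2 .
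\]
For the last term of \eqref{eq:splitting} we use the equation satisfied by $v_p$:
\[
\langle[H,X]v_p,v_p\rangle=\langle Xv_p,Hv_p\rangle-\langle XHv_p,v_p\rangle=\mu_p\langle[W,X]v_p,v_p\rangle .
\]
Thus $\mathcal E_1([H,X])=\mathcal E_2([W,X])$. By \eqref{eq:close} we have $\varepsilon\le C\eta$ and $\|[W,X]\|\le CQ^3\tau\eta\varepsilon$. So Lemmas \ref{lem:response} and \ref{lem:norms} yield
\[
\big|\mathcal E_2([W,X])-\mathcal E_2^0([W,X])\big|\le C\lambda^2\varepsilon^2\cdot\lambda\tau\eta\,\big(Q^{-47}+Q^3k^{-1/4}\big).
\]
As $\lambda\tau\eta\le CQ^{36}\log^2k$, the right-hand side is at most $CQ^{-1}\lambda^2\varepsilon^2$. We conclude by Lemma \ref{lem:main}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:riesz}}
By \eqref{eq:reduction} and Proposition \ref{prop:cancel}, we have $\varepsilon^2\le CQ^{-1}\varepsilon^2$ for every good $\lambda\in[k^2,4k^2]$. Hence there is a power $k_0$ of $2$, with $k_0^2>\lambda_1(\D)$, such that $\varepsilon=0$ whenever $k\ge k_0$ and $\lambda$ is good.

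Let $\mathcal B$ consist of $(0,k_0^2)$ and of all $\lambda\in[k^2,4k^2]$ which are not good, for $k=k_0,2k_0,4k_0,\dots$. By Lemma \ref{lem:good} and \eqref{eq:parameters}, $|\mathcal B\cap(0,\Lambda)|\le C\Lambda^{1-c}$ with $c=1/20000$. For $\lambda\notin\mathcal B$, every convex maximizer of $R_\lambda$ in $\mathcal C$ is a unit disk. This proves the inequality.

Suppose that $\Omega\in\mathcal C$ gives equality. Its convex hull is then a maximizer, so after a translation it is $\D$. By domain monotonicity the sums $R_\lambda(\Omega)$ and $R_\lambda(\D)$ agree term by term, and in particular $\lambda_1(\Omega)=\lambda_1(\D)$. A first eigenfunction of $\Omega$, extended by zero, is therefore a first eigenfunction of $\D$. It has no zeros in $\D$ and vanishes quasi-everywhere outside $\Omega$. Hence $\D\setminus\Omega$ has zero capacity. \qed

\subsection*{Proof of Corollary \ref{cor:sums}}
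Suppose that the interval $(\lambda_n(\D),\lambda_{n+1}(\D))$ contains a point $\lambda\notin\mathcal B$. By \eqref{eq:legendre} and Theorem \ref{thm:riesz}, for every $\Omega\in\mathcal C$,
\[
S_n(\Omega)\ge n\lambda-R_\lambda(\Omega)\ge n\lambda-R_\lambda(\D)=S_n(\D),
\]
with equality only for unit disks, up to sets of zero capacity. So $n\in\mathcal N$. Consequently the intervals with $n\notin\mathcal N$ are contained in $\mathcal B$, which gives \eqref{eq:gaps}.

It follows that the gaps with $n\in\mathcal N$ and $n\le N$ have total length $(4+o(1))N$. The counting function of $\D$ equals $\lambda/4-\sqrt\lambda/2+O(\lambda^{1/3})$; see \cite{CdV,KF}. Hence each of these gaps has length $O(N^{1/3})$, and there are at least $c'N^{2/3}$ of them. \qed

\end{document}
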